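\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\mincut}{Mincut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The maximal flow from a convex set to infinity in first passage
percolation: a short proof by submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} Give the edges of $\sZ^d$ i.i.d.\ capacities that are
positive with probability larger than $p_c(d)$, and let $A$ be a convex body.
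Dembin proved that the maximal flow from $nA$ to infinity, divided by $n^{d-1}$,
converges to the integral of the flow constant over $\partial A$, and that
deviations have probability exponentially small in $n^{d-1}$. We give a short
proof that takes place on the lattice. An intersection of almost optimal random
half-spaces provides the upper bound, and the submodularity of cuts shows that
no competitor does appreciably better. The required bound on the size of cutsets
is proved directly. A further short argument removes the assumption of an
exponential moment.

\section{Introduction}

First passage percolation goes back to Hammersley and Welsh \cite{HW} and is best
known as a model of random distance. Its edge variables can also be read as
capacities, as was done by Grimmett and Kesten \cite{GK} in the plane and by
Kesten \cite{Kesten} in dimension three. Geodesics are then replaced by cutsets
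of minimal capacity. The part of the time constant is played by the flow constant
$\nu(v)$, which is the asymptotic cost per unit area of a cutset spanning a large
rectangle normal to $v$ \cite{RT10,RT18}.

Let $A$ be a compact convex set. The maximal flow from $nA$ to infinity is the
infimum $\mincut(nA,\infty)$ of the capacities of the cutsets surrounding $nA$.
A cutset that follows the boundary of $nA$, and is optimised locally, should cost
about $n^{d-1}\cI(A)$, where
$$\cI(A)=\int_{\partial A}\nu(n_A(x))\,d\cH^{d-1}(x)$$
and $n_A$ is the exterior unit normal. Garet \cite{Garet} showed that this is the
true asymptotic behaviour when $d=2$, and conjectured the same for $d\geq3$.
Dembin \cite{Dembin} proved the conjecture. We give a new proof of her theorem.

\begin{thm}\label{main}
Let $d\geq2$, let $A$ be a compact convex subset of $\sR^d$ with non-empty
interior, and let the law $G$ of the capacities be a probability measure on
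$[0,+\infty[$ with $G(\{0\})<1-p_c(d)$. For every $\ep>0$ there are $C_1,C_2>0$,
depending on $\ep$, $A$, $G$ and $d$, such that for all $n\geq1$,
$$\Prb\left(\left|\frac{\mincut(nA,\infty)}{n^{d-1}}-\cI(A)\right|\geq\ep\right)
\leq C_1\exp(-C_2n^{d-1})\,.$$
\end{thm}

Almost sure convergence follows by the Borel--Cantelli lemma. Sets with empty
interior are discussed in Remark \ref{flat}. It is a standing hypothesis of
\cite{Dembin} that $G$ has an exponential moment. Under that hypothesis our proof
is complete at the end of Section \ref{sLLD}, and Section \ref{smoment} serves
only to remove it.

The difficult half of the theorem is the lower bound. Following Cerf and
Th\'eret \cite{CTlower}, the proof in \cite{Dembin} turns a minimal cutset into a
set of finite perimeter, localises that set by compactness, and covers its reduced
boundary by small balls. In each ball the cutset is modified so that the lower
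large deviations in cylinders of \cite{RT10} apply. A continuous variational
problem must then be solved to identify the constant. Later work on bounded
domains \cite{DT} also uses sets of finite perimeter. None of these steps occurs
here, and we quote no deviation estimate for flows. All we need to know about
flows in cylinders is that their rescaled means converge to a continuous function
$\nu$. The other inputs are general facts, stated in Section \ref{stools}.

Like \cite{Dembin}, we need to control the number of edges in a cutset. Write
$\partial S$ for the edge boundary of $S\subset\sZ^d$ and $c(S)$ for the capacity
of $\partial S$. Call $S$ \emph{solid} if it is finite, contains $0$, and both
$S$ and $\sZ^d\setminus S$ are connected.

\begin{thm}[Existence of a small cutset]\label{size}
Suppose that $G(\{0\})<1-p_c(d)$. There is $\beta=\beta(G,d)$ such that, for each
integer $N\geq1$, the following holds with probability at least $1-e^{-N}$.
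Whenever $0\in K\subset S\subset\sZ^d$ with $K$ connected and $S$ finite, there
is a solid set $S'\supset K$ with
$$c(S')\leq c(S)\qquad\text{and}\qquad
|\partial S'|\leq\beta\big(N+|\partial K|+c(S)\big)\,.$$
The same $\beta$ is valid for the capacities truncated at any level $M\geq1$.
\end{thm}

This is a form of a theorem of Zhang \cite{Zhang}, whose proof is adapted in
\cite{Dembin}. The use of a renormalisation and a Peierls estimate is Zhang's.
Our proof is short because $S'$ is obtained in one step, by letting each small
cluster of positive edges follow a nearby large cluster.

The two sides of Theorem \ref{main} are treated separately. We call a sequence of
events \emph{negligible} if their probabilities are at most
$C_1\exp(-C_2n^{d-1})$ for some $C_1,C_2>0$ independent of $n$.

\begin{thm}[Upper large deviations]\label{ULD}
In the setting of Theorem \ref{main}, suppose that $G$ has an exponential moment.
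For $\lambda>\cI(A)$, the events $\{\mincut(nA,\infty)\geq\lambda n^{d-1}\}$ are
negligible.
\end{thm}

We may take $A$ to be a polytope. We pave the hyperplane of each face of $nA$ with
optimal cutsets of a large fixed size. This produces a random half-space $U_i$ for
each face. The capacity of $T=\bigcap_iU_i$ is bounded by sums of i.i.d.\
variables. Gluing cutsets along the faces is also the method of
\cite{Garet,CTupper,Dembin}, but by taking an intersection we leave no holes to
be filled.

\begin{thm}[Lower large deviations]\label{LLD}
In the setting of Theorem \ref{main}, suppose that $G$ has an exponential moment.
For $\lambda<\cI(A)$, the events $\{\mincut(nA,\infty)\leq\lambda n^{d-1}\}$ are
negligible.
\end{thm}

The main point of this paper is that the same set $T$ gives the lower bound. For
any competitor $S\supset T$, submodularity yields, inside a large box,
$$c(S\cap U_i)\leq c(S)+\big(c(U_i)-c(S\cup U_i)\big)\,.$$
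The bracket is at most a small multiple of $n^{d-1}$, because $U_i$ is almost
optimal in that box by the very definition of $\nu$. So intersecting $S$ with each
$U_i$ in turn costs almost nothing, and it transforms $S$ into $T$. This argument
is needed only in expectation; a concentration inequality does the rest.

Several ideas come from earlier work. Successive intersection with half-spaces is
how Dembin solves the continuous variational problem
\cite[Proposition 1.5]{Dembin}. We carry it out on the lattice, where
submodularity replaces the Gauss--Green formula. Submodularity itself is
classical; it is for instance a basic tool for plane-like minimisers in periodic
media \cite{CL}. Our truncation of $S$ at a well chosen radius is a discrete
version of the surgery in \cite{Dembin}. Deriving lower deviations from a size
bound and a concentration inequality is the method of Rossignol and Th\'eret
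\cite{RT10}.

Sections \ref{smodel} to \ref{sback} contain the definitions and the quoted
results. Theorems \ref{ULD}, \ref{size} and \ref{LLD} are proved in Sections
\ref{sULD}, \ref{ssize} and \ref{sLLD} respectively. Section \ref{smoment} deals
with general $G$.

\section{The model}\label{smodel}

\subsection{The environment}

The nearest-neighbour edges $e$ of $\sZ^d$ carry i.i.d.\ capacities $t(e)$ of law
$G$. We always assume that $G(\{0\})<1-p_c(d)$, where $p_c(d)$ is the threshold of
bond percolation. Except in Sections \ref{ssize} and \ref{smoment}, we also assume
that $\E e^{\theta t(e)}<\infty$ for some $\theta>0$.

\subsection{Maximal flow and cutsets}

The capacity of a set of edges $E$ is $V(E)=\sum_{e\in E}t(e)$. For
$S\subset\sZ^d$, the set $\partial S$ consists of the edges with exactly one
endpoint in $S$, and $c(S)=V(\partial S)$. Let $X\subset\sR^d$ be bounded. A
cutset from $X$ to infinity is a set of edges that meets every infinite
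self-avoiding path starting in $X\cap\sZ^d$. The infimum of the capacities of such
cutsets is $\mincut(X,\infty)$. It equals the maximal flow from $X$ to infinity
\cite{Garet}, but we shall work only with cutsets.

Given a cutset $E$, the vertices that can be reached from $X\cap\sZ^d$ without
using $E$ form a finite set $S$, by K\"onig's lemma, and $\partial S\subset E$.
Hence
$$\mincut(X,\infty)=\inf\big\{c(S):X\cap\sZ^d\subset S\subset\sZ^d,\
S\text{ finite}\big\}\,.$$
This quantity is non-decreasing in $X$, and its law is unchanged by integer
translations of $X$.

\section{Some notations and useful results}\label{stools}

\subsection{Lattice geometry}

Distances and diameters refer to the supremum norm, and
$\Lambda_s=[-s,s]^d\cap\sZ^d$. A set of vertices is $*$-connected if it is
connected when vertices at distance $1$ are declared adjacent. We use the
following facts.

\begin{itemize}
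\item[(a)] \emph{Submodularity.} For all $S,U\subset\sZ^d$ and every edge $e$,
inspection of the cases gives
$$\mathbf 1_{e\in\partial(S\cap U)}+\mathbf 1_{e\in\partial(S\cup U)}
\leq\mathbf 1_{e\in\partial S}+\mathbf 1_{e\in\partial U}\,.$$
\item[(b)] \emph{Isoperimetry} \cite{LW}. A finite set $S$ satisfies
$|S|\leq|\partial S|^{d/(d-1)}$.
\item[(c)] \emph{Connectedness of boundaries} \cite[Lemma 1]{Timar}. If $S$ is
solid, then $\partial S$ is connected when two edges of a common unit square are
declared adjacent.
\item[(d)] A solid set $S$ is contained in $\Lambda_{|\partial S|}$. Indeed $S$ is
connected, contains $0$, and each hyperplane $\{x_i=j\}$ that meets $S$ contains an
edge of $\partial S$.
\end{itemize}

\subsection{Two probabilistic results}

The first is a textbook property of supercritical percolation.

\begin{prop}[{\cite[Theorem 7.61 and Lemma 7.104]{Grimmett}}]\label{unique}
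In bond percolation with parameter $p>p_c(d)$, the probability that the open
subgraph of $\Lambda_{5L}$ has two distinct components of diameter at least $L$
tends to $0$ as $L\to\infty$.
\end{prop}

The second is the exponential Efron--Stein inequality.

\begin{prop}[{\cite[Corollary 3]{BLM}}]\label{conc}
Let $Z$ be an integrable function of a finite family $X=(X_e)$ of independent
variables. Let $Z^e$ be its value when $X_e$ is replaced by an independent copy.
If $\E\big[\sum_e(Z^e-Z)_+^2\,\big|\,X\big]\leq\kappa$ almost surely for a constant
$\kappa>0$, then $\Prb(Z<\E Z-s)\leq\exp(-s^2/(4\kappa))$ for all $s>0$.
\end{prop}

\subsection{Approximation by convex polytopes}

An \emph{integer polytope} is a convex polytope $P$ with vertices in $\sZ^d$ and
with $0$ in its interior. We denote by $r_0$ an integer such that
$[-1,1]^d\subset r_0P$.

\begin{lem}\label{reduce}
It suffices to prove the conclusions of Theorems \ref{ULD} and \ref{LLD} for
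integer polytopes.
\end{lem}

\begin{proof}
Let $A_q^-$ be the convex hull of $A\cap q^{-1}\sZ^d$, and $A_q^+$ that of the
points of $q^{-1}\sZ^d$ within distance $1/q$ of $A$. Then
$A_q^-\subset A\subset A_q^+$, and both polytopes tend to $A$ in the Hausdorff
metric as $q\to\infty$. Now $\cI(A)$ is the integral of the continuous function
$\nu$ (see Section \ref{sback}) against the surface area measure of $A$, and this
measure is weakly continuous in $A$ \cite[Section 4.2]{Schneider}. Hence
$\cI(A_q^\pm)\to\cI(A)$. By monotonicity, we may assume that $A$ is a polytope
with rational vertices.

In that case $A=x+P/q$ for an integer polytope $P$ and an integer $q$, and
$\cI(A)=\cI(P)/q^{d-1}$. For large $n$, the set $nA$ contains an integer translate
of $(\lfloor n/q\rfloor-r_0)P$ and is contained in an integer translate of
$(\lceil n/q\rceil+r_0)P$. So both estimates pass from $P$ to $A$.
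\end{proof}

\begin{rem}\label{flat}
If $\dim A\leq d-2$, then $\cI(A)=0$ and Theorem \ref{main} remains true, since
only the outer approximation is needed. If $\dim A=d-1$, the exterior normal is
not defined, and the statement fails for either choice of normal. For example,
$A=\{\sqrt2\}\times[0,1]^{d-1}$ has positive area, while $nA$ never contains a
vertex.
\end{rem}

From now on $P$ is a fixed integer polytope. We write
$$P=\bigcap_{i=1}^m\{x:x\cdot v_i\leq\varphi_i\}\,,$$
where $v_i$ is the exterior unit normal of the face $F_i$ of dimension $d-1$. Each
$v_i$ is proportional to an integer vector, $\varphi_i\geq1/r_0$, and
$\cI(P)=\sum_i\nu(v_i)\cH^{d-1}(F_i)$.

\section{Background on maximal flow}\label{sback}

Let $D$ be a closed $(d-1)$-dimensional rectangle with unit normal $v$. Consider
the graph induced by $\sZ^d$ on the cylinder $\{x+sv:x\in D,\ |s|\leq h\}$. Its
boundary vertices are those having a neighbour outside the cylinder. Let
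$\tau(D,h)$ be the least capacity of a set of edges that separates, in this graph,
the boundary vertices strictly above $D$ from those strictly below. When $G$ has a
finite mean, the flow constant is defined by
\begin{equation}\label{defnu}
\nu(v)=\lim_{k\to\infty}\frac{\E\,\tau(kD,k)}{\cH^{d-1}(kD)}\,.
\end{equation}
The limit exists and depends on $D$ only through $v$. The homogeneous extension of
$\nu$ to $\sR^d$ is convex, hence continuous
\cite[Proposition 3.5 and Section 4.4]{RT10}.

We restate \eqref{defnu} in terms of sets of vertices. Let $v$ be proportional to
an integer vector. Fix pairwise orthogonal non-zero integer vectors
$u_1,\dots,u_{d-1}$ orthogonal to $v$, and put
$$D=\Big\{\sum_js_ju_j:-1\leq s_j<1\Big\},\qquad
Q=\{x+sv:x\in D,\ |s|\leq1\}\,.$$
A \emph{block} is a set $B=z+kQ$ with $z\in\sZ^d$ and $k$ a positive integer. The
\emph{edges of $B$} are the edges whose midpoint lies in $B$, and $c_B(S)$ is the
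total capacity of those that belong to $\partial S$. Let $B^\circ$ be the set of
vertices whose $2d$ neighbours all lie in the closure of $B$. By convexity, every
edge with an endpoint in $B^\circ$ is an edge of $B$.

We say that $S$ is \emph{pinned} in $B$ if it agrees with the half-space
$\{x:(x-z)\cdot v\leq0\}$ at every vertex outside $B^\circ$ that is an endpoint of
an edge of $B$. Set
$$\sigma(B)=\min\{c_B(S):S\text{ is pinned in }B\}\,.$$
This variable depends only on the edges of $B$, and its law does not depend on $z$.

The variable $\tau(k\overline D,k)$ is also a minimum over sets of vertices, namely
those containing the lower boundary vertices and none of the upper ones. The two
minimisation problems differ in two respects only. Boundary vertices on the
hyperplane of $D$ are free for $\tau$. Edges with no endpoint in $(kQ)^\circ$ may
be counted differently, and such an edge can be cut only if it meets that
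hyperplane. Both discrepancies concern the $O(k^{d-2})$ edges within bounded
distance of the relative boundary of $kD$. Therefore
\begin{equation}\label{nuk}
\nu_k(v):=\frac{\E\,\sigma(kQ)}{\cH^{d-1}(kD)}\longrightarrow\nu(v)
\qquad\text{as }k\to\infty\,.
\end{equation}

\section{Upper large deviations}\label{sULD}

\subsection{An intersection of random half-spaces}

For each $i$, fix a vertex $z_i$ of $F_i$, and choose $u_{i,j}$, $D_i$, $Q_i$ as
above for the direction $v_i$. Let $k\geq1$, $r=(k+1)r_0$ and $n>r$. The slab
$\{x:|x\cdot v_i-n\varphi_i|\leq k\}$ is partitioned by the blocks
$$nz_i+2k\sum_jy_ju_{i,j}+kQ_i\,,\qquad y\in\sZ^{d-1},$$
which we call \emph{$i$-tiles}. In each $i$-tile $B$, select a minimiser for
$\sigma(B)$ by a deterministic rule. Let $U_i\subset\sZ^d$ agree with this
minimiser on $B^\circ$, for each $B$, and with the half-space
$\{x\cdot v_i\leq n\varphi_i\}$ everywhere else. Then every edge of
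$\partial U_i$ is an edge of an $i$-tile, and $c_B(U_i)=\sigma(B)$ for every
$i$-tile $B$. Define
$$T_n=\bigcap_{i=1}^mU_i\,,\qquad
\cI_k(P)=\sum_{i=1}^m\nu_k(v_i)\cH^{d-1}(F_i)\,.$$
By \eqref{nuk}, $\cI_k(P)\to\cI(P)$ as $k\to\infty$. Since $r\varphi_i>k$ for all
$i$,
\begin{equation}\label{sandwich}
(n-r)P\cap\sZ^d\subset T_n\subset(n+r)P\,.
\end{equation}

\begin{lem}\label{cost}
Fix $k$. Then $\E\,c(T_n)/n^{d-1}\to\cI_k(P)$ as $n\to\infty$. For
$\lambda>\cI_k(P)$, the events $\{c(T_n)\geq\lambda n^{d-1}\}$ are negligible.
\end{lem}

\begin{proof}
Let $\cB_i^+$ be the family of $i$-tiles within distance $1$ of $(n+r)P$. Let
$\cB_i^-$ be the family of $i$-tiles on which $x\cdot v_j<n\varphi_j-k-1$ for all
$j\neq i$. An edge of $\partial T_n$ lies in some $\partial U_i$, and by
\eqref{sandwich} it is then an edge of a tile of $\cB_i^+$. The tiles of
$\bigcup_i\cB_i^-$ are pairwise disjoint, and $T_n$ agrees with $U_i$ at the
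endpoints of the edges of any tile of $\cB_i^-$. Hence
$$\sum_i\sum_{B\in\cB_i^-}\sigma(B)\leq c(T_n)\leq
\sum_i\sum_{B\in\cB_i^+}\sigma(B)\,.$$
After scaling by $1/n$, the tiles have diameter $O(1/n)$. For large $n$, each of
the two families $\cB_i^\pm$ then covers any given compact subset of the relative
interior of $F_i$, and lies in any given neighbourhood of $F_i$. Thus
$$|\cB_i^\pm|\sim n^{d-1}\,\cH^{d-1}(F_i)/\cH^{d-1}(kD_i)\,,$$
which gives the first assertion. For fixed $i$, the variables $\sigma(B)$ are
i.i.d., with a law that does not depend on $n$. They have an exponential moment,
being bounded by a finite sum of capacities. Cram\'er's theorem, applied to each of
the $m$ sums on the right, gives the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{ULD}}

Given $\lambda>\cI(P)$, choose $k$ with $\cI_k(P)<\lambda$. By \eqref{sandwich} we
have $\mincut(nP,\infty)\leq c(T_{n+r})$, and Lemma \ref{cost} concludes the proof.
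\qed

\section{Existence of a small cutset}\label{ssize}

We prove Theorem \ref{size}. Call an edge open if its capacity is positive. The
open edges form a supercritical percolation. Given an integer $L$, call an open
cluster \emph{large} if its diameter is at least $L$, and \emph{small} otherwise.
A vertex $x$ lies in a large cluster if and only if its open component inside
$x+\Lambda_L$ has diameter at least $L$.

\paragraph{Good sites.} Let $a\in\,]0,1]$. For $z\in L\sZ^d$, put
$\Lambda(z)=z+\Lambda_{5L}$. The site $z$ is \emph{good} if
\begin{itemize}
\item[(i)] $z+\Lambda_L$ meets a large cluster;
\item[(ii)] the open subgraph of $\Lambda(z)$ has at most one component of
diameter at least $L$;
\item[(iii)] no edge of $\Lambda(z)$ has capacity in $]0,a[$.
\end{itemize}
This event depends only on the edges of $\Lambda(z)$. The probability $p$ that it
fails can be made as small as we wish. We first take $L$ large, using the
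existence of an infinite cluster for (i) and Proposition \ref{unique} for (ii),
and then take $a$ small.

An \emph{animal} is a finite set $\Gamma\subset L\sZ^d$ such that $\Gamma/L$ is
$*$-connected and meets both closed halves of the first coordinate axis. There are
at most $C^h$ animals with $h$ sites, where $C=C(d)$. Among any $h/2$ sites, at
least $h/(2\cdot11^d)$ have pairwise disjoint boxes $\Lambda(z)$. So the
probability that some animal with $h$ sites has at most $h/2$ good sites is at most
$(2C)^hp^{h/(2\cdot11^d)}$. We fix $L$ and $a$ so that this is at most $e^{-2h}$.
Summing over $h\geq N$, we find that with probability at least $1-e^{-N}$,
\begin{equation}\label{peierls}
|\Gamma|\leq N+2\,|\{z\in\Gamma:z\text{ is good}\}|
\qquad\text{for every animal }\Gamma.
\end{equation}
The rest of the proof is deterministic and assumes \eqref{peierls}.

\paragraph{Construction of $S'$.} Define $\pi:\sZ^d\to\sZ^d$ as follows. If a small
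cluster is disjoint from $K$ and lies within distance $2L$ of a large cluster, map
all its vertices to a single vertex of a large cluster within distance $2L$ of it.
Let $\pi$ fix all other vertices.

The set $\pi^{-1}(S)$ contains $K$. It is finite because $\pi$ moves vertices by at
most $3L$. The endpoints of an open edge are either both fixed by $\pi$ or sent to
the same vertex, so $c(\pi^{-1}(S))\leq c(S)$. Take the connected component of
$\pi^{-1}(S)$ that contains $K$, and add to it the finite components of its
complement. The resulting set $S'$ is solid, contains $K$, and satisfies
$\partial S'\subset\partial\pi^{-1}(S)$. In particular $c(S')\leq c(S)$.

\paragraph{Size of $\partial S'$.} Let $\Gamma$ be the set of the sites
$L\lfloor x/L\rfloor$, where $x$ runs over the endpoints in $S'$ of the edges of
$\partial S'$ and the integer part is taken in each coordinate. By (c), and since
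$S'$ is finite and contains $0$, the set $\Gamma$ is an animal. Moreover
$|\partial S'|\leq2dL^d|\Gamma|$.

We claim that if $z\in\Gamma$ is good, then $\Lambda(z)$ contains either an edge of
$\partial K$, or an edge of $\partial S$ of capacity at least $a$. There is an edge
$\langle x,y\rangle$ in $z+\Lambda_L$ with $\pi(x)\in S$ and $\pi(y)\notin S$. In
particular $y\notin K$. Suppose that $\Lambda(z)$ contains no edge of $\partial K$.
Then it is disjoint from $K$. If the cluster of $x$ is small, it lies in
$z+\Lambda_{2L}$, so it avoids $K$, and by (i) it is moved by $\pi$. Whether the
cluster is small or large, $\pi(x)$ therefore belongs to a large cluster and to
$z+\Lambda_{4L}$. The same holds for $\pi(y)$. By (ii), an open path joins $\pi(x)$
to $\pi(y)$ in $\Lambda(z)$. This path contains an edge of $\partial S$, whose
capacity is at least $a$ by (iii). The claim is proved.

Each edge lies in at most $11^d$ of the boxes $\Lambda(z)$, so \eqref{peierls}
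gives
$$|\partial S'|\leq2dL^d\Big(N+2\cdot11^d\big(|\partial K|+c(S)/a\big)\Big)\,.$$
Finally, truncating the capacities at a level $M\geq1$ changes neither the open
edges nor the good sites, so the same constants are valid. \qed

\section{Lower large deviations}\label{sLLD}

\subsection{Comparison of a competitor with $T_n$}

The next lemma is the heart of the proof.

\begin{lem}\label{chop}
Fix $R,k\geq1$. There are random variables $\Delta_n$ such that
$$c(T_n)\leq c(S)+\Delta_n\qquad\text{whenever }T_n\subset S\subset\Lambda_{Rn}\,,$$
and such that, for a constant $C(P,R)$ independent of $k$,
$$\limsup_{n\to\infty}\frac{\E\Delta_n}{n^{d-1}}\leq
C(P,R)\sum_{i=1}^m|\nu_k(v_i)-\nu(v_i)|\,.$$
\end{lem}

\begin{proof}
Let $\ell$ be the least odd multiple of $k$ that exceeds $\rho n$, and put
$W_i=nz_i+\ell Q_i$. Here $\rho=\rho(P,R)$ is chosen so large that
$\Lambda_{Rn}\subset W_i^\circ$ for all $i$ and $n$. The block $W_i$ contains
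$(\ell/k)^{d-1}$ of the $i$-tiles and is disjoint from the others. Hence $U_i$ is
pinned in $W_i$, and $c_{W_i}(U_i)$ is the sum of $\sigma(B)$ over these tiles. So
the variable $\delta_i=c_{W_i}(U_i)-\sigma(W_i)$ has mean
$$\E\,\delta_i=\big(\nu_k(v_i)-\nu_\ell(v_i)\big)\,\cH^{d-1}(\ell D_i)\,.$$
As $n\to\infty$ we have $\ell\sim\rho n$ and $\nu_\ell(v_i)\to\nu(v_i)$. Thus
$\Delta_n=\sum_i\delta_i$ satisfies the second assertion.

Let $S$ be any subset of $\Lambda_{Rn}$. Since $S\subset W_i^\circ$, all edges of
$\partial S$ and of $\partial(S\cap U_i)$ are edges of $W_i$, and $S\cup U_i$ is
pinned in $W_i$. By submodularity,
$$c(S\cap U_i)\leq c(S)+c_{W_i}(U_i)-c_{W_i}(S\cup U_i)\leq c(S)+\delta_i\,.$$
Applying this successively to $S$, $S\cap U_1$, $S\cap U_1\cap U_2$, and so on, we
obtain $c(S\cap T_n)\leq c(S)+\Delta_n$.
\end{proof}

\subsection{A lower bound on the mean}

Let $K_n$ be the set of vertices within distance $1$ of $nP$. It contains $0$ and
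is contained in $(n+r_0)P$. It is connected, since it is the union of the lattice
boxes $(y+[-1,1]^d)\cap\sZ^d$, $y\in nP$, and these overlap for nearby $y$. By
convexity each lattice line contains at most two edges of $\partial K_n$, so
$|\partial K_n|=O(n^{d-1})$. For $\gamma\geq1$, define
$$Z_n=\min\big\{c(S):S\text{ is solid},\ S\supset K_n,\
|\partial S|\leq\gamma n^{d-1}\big\}\,.$$
By (d), this is a minimum over a finite deterministic family. We take $\gamma$
large enough for the family to contain a cube, for every $n$.

\begin{lem}\label{mean}
For every such $\gamma$, we have $\liminf_{n\to\infty}\E Z_n/n^{d-1}\geq\cI(P)$.
\end{lem}

\begin{proof}
Let $S$ achieve the minimum. By (b), $|S|\leq\gamma^2n^d$. Let $R$ be an integer
such that $K_n\subset\Lambda_{Rn}$ for all $n$. For integers $Rn\leq s<2Rn$, let
$E_s$ be the set of edges of $\partial\Lambda_s$ whose inner endpoint is in $S$.
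Then $c(S\cap\Lambda_s)\leq Z_n+V(E_s)$. The $Rn$ sets $E_s$ are disjoint, lie in
$\Lambda_{2Rn}$, and have at most $2d|S|$ edges in total. Since
$t(e)\leq\sqrt R+(t(e)-\sqrt R)_+$, some $s$ satisfies
$$V(E_s)\leq Y_n:=\frac1{Rn}\Big(2d\gamma^2n^d\sqrt R+
\sum_{e\subset\Lambda_{2Rn}}\big(t(e)-\sqrt R\big)_+\Big)\,.$$
We have $\E Y_n\leq\eta(R)n^{d-1}$, where
$$\eta(R)=2d\gamma^2R^{-1/2}+d\,5^dR^{d-1}\,\E\big(t(e)-\sqrt R\big)_+\,,$$
and $\eta(R)\to0$ as $R\to\infty$ thanks to the exponential moment.

Now fix $k$. For large $n$, \eqref{sandwich} gives
$T_{n-r}\subset K_n\subset S\cap\Lambda_s\subset\Lambda_{3R(n-r)}$. Lemma
\ref{chop}, used with $3R$ in place of $R$, yields
$$c(T_{n-r})\leq Z_n+Y_n+\Delta_{n-r}\,.$$
Taking expectations and using Lemma \ref{cost}, we get
$$\liminf_{n\to\infty}\frac{\E Z_n}{n^{d-1}}\geq
\cI_k(P)-\eta(R)-C(P,3R)\sum_i|\nu_k(v_i)-\nu(v_i)|\,.$$
Let $k\to\infty$, and then $R\to\infty$.
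\end{proof}

\subsection{Proof of Theorem \ref{LLD}}

Let $\lambda<\lambda'<\cI(P)$. Choose $\gamma$ as above, and so large that for all
$n$,
$$\beta\big(n^{d-1}+|\partial K_n|+\cI(P)n^{d-1}\big)\leq\gamma n^{d-1}\,.$$
Theorem \ref{size}, applied with $N=n^{d-1}$ and $K=K_n$, gives
\begin{equation}\label{toZ}
\Prb\big(\mincut(K_n,\infty)<\lambda'n^{d-1}\big)\leq
e^{-n^{d-1}}+\Prb\big(Z_n<\lambda'n^{d-1}\big)\,.
\end{equation}
Let $S$ achieve the minimum $Z_n$. If $t(e)$ is replaced by an independent copy
$t'(e)$, then $S$ is still a competitor, so
$(Z_n^e-Z_n)_+\leq t'(e)\mathbf 1_{e\in\partial S}$. Proposition \ref{conc}
therefore applies with $\kappa=\gamma n^{d-1}\E[t(e)^2]$. Put
$\ep=(\cI(P)-\lambda')/2$. For large $n$, Lemma \ref{mean} gives
$\E Z_n\geq(\lambda'+\ep)n^{d-1}$, whence
$$\Prb\big(Z_n<\lambda'n^{d-1}\big)\leq
\exp\Big(-\frac{\ep^2n^{d-1}}{4\gamma\,\E[t(e)^2]}\Big)\,.$$
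So the events on the left of \eqref{toZ} are negligible. The result follows,
because $\mincut(nP,\infty)\geq\mincut(K_{n-r_0},\infty)$ and
$\lambda'(n-r_0)^{d-1}>\lambda n^{d-1}$ for large $n$. \qed

\medskip
Theorems \ref{ULD} and \ref{LLD} together prove Theorem \ref{main} when $G$ has an
exponential moment, which is the result of \cite{Dembin}.

\section{Removal of the moment hypothesis}\label{smoment}

We now assume only that $G(\{0\})<1-p_c(d)$. A superscript $M$ refers to the
capacities $\min(t(e),M)$. In this generality the flow constant is defined as the
increasing limit $\nu=\lim_{M\to\infty}\nu^M$. It is finite, and agrees with
\eqref{defnu} when $G$ has a finite mean \cite[Theorem 2.4 and Remark 2.5]{RT18}.
Its homogeneous extension is convex as a limit of convex functions, hence
continuous. So Lemma \ref{reduce} still applies, and we only have to treat $P$.

Since $c\geq c^M$ and $\cI^M(P)\uparrow\cI(P)$, the lower deviations follow from
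Theorem \ref{LLD} for truncated capacities. For the upper deviations we go around
the edges of high capacity, as in \cite{RT18}. We count their possible positions
by a device familiar from greedy lattice animals \cite{CGGK}.

Fix $\ep\in\,]0,1]$ and let $M\geq1$. Apply Theorems \ref{ULD} and \ref{size} to
the truncated capacities, recalling that $K_n\subset(n+r_0)P$. Outside a negligible
event, there is a solid $S\supset K_n$ with
$$c^M(S)\leq(\cI(P)+\ep)n^{d-1}\qquad\text{and}\qquad
|\partial S|\leq\gamma n^{d-1}\,,$$
where $\gamma$ does not depend on $M$. Let $X$ be the set of endpoints of the edges
of $\partial S$ with capacity above $M$. Then
$|X|\leq j:=\lceil2(\cI(P)+1)n^{d-1}/M\rceil$.

Choose $b\geq1$ with $p:=\Prb(t(e)>b)\leq2^{-4d}e^{-3}$, and put
$w=\lceil\ep n^{d-1}/(4db)\rceil$. For $Y\subset\sZ^d$, let $\cC(Y)$ consist of $Y$
and of the vertices joined to $Y$ by a path of edges with capacity above $b$. An
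edge of $\partial(S\cup\cC(X))$ either lies in $\partial\cC(X)$ and has capacity at
most $b$, or lies in $\partial S$ and has capacity at most $M$. So if
$|\cC(X)|<2w$, then
$$\mincut(nP,\infty)\leq c^M(S)+4dbw\leq(\cI(P)+2\ep)n^{d-1}+4db\,.$$
It remains to show that $|\cC(X)|\geq2w$ is negligible for a suitable $M$.

First let $Y$ be deterministic with $|Y|\leq w$. Explore $\cC(Y)$ one edge at a
time, testing only edges that lead to a new vertex. If $|\cC(Y)|\geq2w$, then at
least $w$ of the first $4dw$ tested edges have capacity above $b$. Hence
\begin{equation}\label{explore}
\Prb\big(|\cC(Y)|\geq2w\big)\leq2^{4dw}p^w\leq e^{-3w}\,.
\end{equation}

Next we count the possible sets $X$. By (c) and (d), going around a spanning tree
of $\partial S$ gives a lattice path from $x_0=0$, of length at most
$C\gamma n^{d-1}$ with $C=C(d)$, that visits all endpoints of the edges of
$\partial S$. Thus $X$, if non-empty, can be listed with repetitions as
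$x_1,\dots,x_j$ with $\sum_i\|x_i-x_{i-1}\|_1\leq C\gamma n^{d-1}$. For any
$\theta>0$, the number of such sequences is at most
$$\exp(\theta C\gamma n^{d-1})\Big(\sum_{x\in\sZ^d}e^{-\theta\|x\|_1}\Big)^j\,.$$
Take $\theta=\ep/(4dbC\gamma)$, so that the first factor is at most $e^w$. Then
take $M$ so large that, for all large $n$, we have $j\leq w$ and the second factor
is at most $e^w$. By \eqref{explore} and a union bound, the probability that
$|\cC(\{x_1,\dots,x_j\})|\geq2w$ for one of these sequences is at most $e^{-w}$.
This is negligible, and the proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. Concentration inequalities
using the entropy method. \emph{Ann. Probab.} 31 (2003), 1583--1614.

\bibitem{CL} L. A. Caffarelli and R. de la Llave. Planelike minimizers in periodic
media. \emph{Comm. Pure Appl. Math.} 54 (2001), 1403--1441.

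\bibitem{CTlower} R. Cerf and M. Th\'eret. Lower large deviations for the maximal
flow through a domain of $\sR^d$ in first passage percolation. \emph{Probab.
Theory Related Fields} 150 (2011), 635--661.

\bibitem{CTupper} R. Cerf and M. Th\'eret. Upper large deviations for the maximal
flow through a domain of $\sR^d$ in first passage percolation. \emph{Ann. Appl.
Probab.} 21 (2011), 2075--2108.

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice
animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.

\bibitem{Dembin} B. Dembin. The maximal flow from a compact convex subset to
infinity in first passage percolation on $\sZ^d$. \emph{Ann. Probab.} 48 (2020),
622--645. Numbering as in arXiv:1807.02316.

\bibitem{DT} B. Dembin and M. Th\'eret. Large deviation principle for the cutsets
and lower large deviation principle for the maximal flow in first passage
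percolation. arXiv:2102.11601.

\bibitem{Garet} O. Garet. Capacitive flows on a 2D random net. \emph{Ann. Appl.
Probab.} 19 (2009), 641--660.

\bibitem{Grimmett} G. Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem{GK} G. Grimmett and H. Kesten. First-passage percolation, network flows
and electrical resistances. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984), 335--366.

\bibitem{HW} J. M. Hammersley and D. J. A. Welsh. First-passage percolation,
subadditive processes, stochastic networks, and generalized renewal theory. In
\emph{Bernoulli, Bayes, Laplace Anniversary Volume}, 61--110. Springer, 1965.

\bibitem{Kesten} H. Kesten. Surfaces with minimal random weights and maximal
flows: a higher dimensional version of first-passage percolation. \emph{Illinois
J. Math.} 31 (1987), 99--166.

\bibitem{LW} L. H. Loomis and H. Whitney. An inequality related to the
isoperimetric inequality. \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

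\bibitem{RT10} R. Rossignol and M. Th\'eret. Lower large deviations and laws of
large numbers for maximal flows through a box in first passage percolation.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 1093--1131.

\bibitem{RT18} R. Rossignol and M. Th\'eret. Existence and continuity of the flow
constant in first passage percolation. \emph{Electron. J. Probab.} 23 (2018),
no.~99.

\bibitem{Schneider} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski
Theory}, second edition. Cambridge University Press, 2014.

\bibitem{Timar} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc.
Amer. Math. Soc.} 141 (2013), 475--480.

\bibitem{Zhang} Y. Zhang. Limit theorems for maximum flows on a lattice.
\emph{Probab. Theory Related Fields} 171 (2018), 149--202.

\end{thebibliography}
\end{document}
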